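\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tcov}{\tau_{\mathrm{cov}}}
\DeclareMathOperator{\var}{Var}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{{\bf The cover time of the binary tree by induction on its height}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the cover time of the binary tree of height $n$ satisfies
$\sqrt{\tcov/|E|}=\sqrt{2\log 2}\cdot n-\log n/\sqrt{2\log 2}+O(1)$ in probability.
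This contains the theorem of Ding and Zeitouni, whose error term is $O((\log\log n)^8)$, and recovers the tightness proved by Belius, Rosen and Zeitouni. Both bounds follow by induction on the height from one inequality for the functions $y\pm\sqrt y$. No barrier estimate, truncated second moment or Gaussian comparison is needed.
\end{abstract}

\section{Introduction}

A random walk covers a finite graph once it has been to all of its vertices. The binary tree is a standard test case for precise estimates on the time this takes, in part because it serves as a model for two dimensional cover times. Aldous \cite{Aldous91} found the leading order on the tree. Bramson and Zeitouni \cite{BZ09} then used a recursion to show that the square root of the rescaled cover time is tight around its median, without locating the median.

Cover times are closely tied to the maximum of the Gaussian free field (GFF), see \cite{DLP12}. Ding and Zeitouni \cite{DZ12} computed the second order term on the binary tree, with an error of $O((\log\log n)^8)$, and found that it is not the one predicted by the GFF. Belius, Rosen and Zeitouni \cite{BRZ19} reduced the error to $O(1)$, for a discrete-time version of the problem. Convergence in law was proved by Cortines, Louidor and Saglietti \cite{CLS21} and by Dembo, Rosen and Zeitouni \cite{DRZ21}. All four of these papers control the entire profile of local times from the root to a leaf. In \cite{DZ12,BRZ19,DRZ21} this is done through barrier estimates, transferred from Brownian bridges, and a truncated second moment in the manner of Bramson \cite{Bramson78}. In \cite{CLS21} it is done mainly through an isomorphism theorem and the extreme value theory of the GFF.

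The purpose of this note is to show that the recursion alone gives the centering up to $O(1)$, by a calculation that involves only one level of the tree.

Let $T=(V,E)$ be the binary tree of height $n$ with root $\rho$, so that $|E|=2^{n+1}-2$. The walk $(X_s)$ starts at $\rho$, waits at each vertex for an exponential time of mean $1$, and then moves to a uniformly chosen neighbor. Its cover time is denoted by $\tcov$. We prove the following.

\begin{theorem}\label{thm-main}
For every $\epsilon>0$ there is a constant $K$ such that, for all large $n$,
\begin{equation}\label{eq-main}
\P\Big(\Big|\sqrt{\tfrac{\tcov}{|E|}}-\sqrt{2\log2}\cdot n+\tfrac{\log n}{\sqrt{2\log 2}}\Big|>K\Big)\leq\epsilon\,.
\end{equation}
In particular, with probability tending to $1$,
$$\sqrt{\tfrac{\tcov}{|E|}}=\sqrt{2\log2}\cdot n-\tfrac{\log n}{\sqrt{2\log 2}}+O((\log\log n)^8)\,.$$
\end{theorem}

The last assertion is \cite[Theorem 1.1]{DZ12}. As in that paper, we first measure time by the local time at the root. With $d_v$ the degree of $v$, put
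$$L^v_s=\frac1{d_v}\int_0^s\one_{\{X_r=v\}}\,dr\,,\qquad \tau(t)=\inf\{s\geq0: L^\rho_s\geq t\}\,,\qquad t_n=n^2\log2-n\log n\,.$$
Theorem~\ref{thm-main} will be a quick consequence of the next statement.

\begin{theorem}\label{thm-inverse}
We have
$$\lim_{z\to\infty}\liminf_{n\to\infty}\P\big(\tau(t_n-zn)\leq\tcov\leq\tau(t_n+zn)\big)=1\,.$$
\end{theorem}

To prove it, we compare the probability of not covering the tree by time $\tau(t_n+yn)$ with constant multiples of $\e^{-y}(y\pm(\sqrt y+A))$, for a large constant $A$. The main term $y\e^{-y}$ is almost preserved by the linearized recursion. The strict concavity of $\sqrt y$ gives a gain at each step, which pays for the errors, including the nonlinear term.

Several ingredients are borrowed. Recursions in the height were used for this problem in \cite{Aldous91,BZ09}, and our final amplification step is in the spirit of the left tail argument of \cite{BZ09}. Locating a front by comparison with the linearized equation is the method of Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR13} for the Fisher--KPP equation, where the profile $y\e^{-y}$ is classical. Our change of measure is one step of conditioning a leaf to be unvisited, a conditioning used by Belius and Kistler \cite{BK17}. Exploiting the concavity of a power through a Taylor expansion is a standard Lyapunov function device, going back to Lamperti \cite{Lamperti60}. Lemmas~\ref{lem-field} and \ref{lem-time} are known (see \cite{DZ12}) and are proved here for completeness. The contribution of this note is Lemma~\ref{lem-step} and the two inductions built on it.

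Section~\ref{sec-upper} contains the recursion, the one-step estimate and the upper bound in Theorem~\ref{thm-inverse}. Section~\ref{sec-lower} contains the lower bound and the passage to Theorem~\ref{thm-main}.

\medskip
\noindent{\bf Notation and convention:} The letters $C,c$ stand for positive absolute constants, not necessarily the same at each appearance. We write $y_+=\max\{y,0\}$, and $\bar v$ for the parent of a vertex $v\neq\rho$.

\section{Upper bound}\label{sec-upper}

The goal of this section is the following tail estimate, of the same form as the one in \cite{BRZ19}.

\begin{theorem}\label{thm-upper}
For all large $n$ and all $z\geq1$,
$$\P(\tcov>\tau(t_n+zn))\leq Cz\e^{-z}\,.$$
\end{theorem}

\subsection{A recursion in the height}

Let $(Z_t)_{t\geq0}$ be the compound Poisson process that jumps at rate $1$, with exponential jumps of mean $1$. The $j$-th cumulant of $Z_t$ is $j!\,t$, and for $\lambda\geq0$,
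\begin{equation}\label{eq-Z}
\E\e^{-\lambda Z_t}=\e^{-t\lambda/(1+\lambda)}\,,\quad \E Z_t=t\,,\quad \var Z_t=2t\,,\quad \E(Z_t-t)^4=12t^2+24t\,.
\end{equation}

\begin{lemma}\label{lem-field}
The walk can be constructed together with independent copies $(Z^v)_{v\neq\rho}$ of $Z$ so that, for each $t>0$, the local times $\ell_v=L^v_{\tau(t)}$ almost surely satisfy
\begin{equation}\label{eq-field}
\ell_\rho=t\,,\qquad \ell_v=Z^v_{\ell_{\bar v}}\quad\mbox{for }v\neq\rho\,.
\end{equation}
\end{lemma}

\begin{proof}
Give each directed edge $(u,v)$ an independent Poisson process $N^{u,v}$ of rate $1$. Let the walk jump from $u$ to $v$ whenever $L^u$ reaches a point of $N^{u,v}$. Since $L^u$ grows at speed $1/d_u$ while the walk is at $u$, this produces the required walk.

At time $\tau(t)$ the walk is at $\rho$. It has jumped $j=N^{\bar v,v}([0,\ell_{\bar v}])$ times from $\bar v$ to $v$, and hence $j$ times from $v$ to $\bar v$. Its last departure from $v$, if any, was towards $\bar v$. So $\ell_v$ is the $j$-th point of $N^{v,\bar v}$, or $0$ if $j=0$. This is \eqref{eq-field}, where $Z^v$ takes its jump times from $N^{\bar v,v}$ and its jump sizes from the gaps of $N^{v,\bar v}$.
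\end{proof}

For $k\geq0$ and $t\geq0$, let $q_k(t)$ be the probability that the field defined by \eqref{eq-field} on the tree of height $k$ vanishes at some leaf. Then $q_k$ is non-increasing, $q_0=\one_{\{0\}}$, and
$$q_n(t)=\P(\tcov>\tau(t))\qquad\mbox{for }n\geq1,\ t>0\,.$$
The two subtrees below the root are independent, so
\begin{equation}\label{eq-rec}
1-q_{k+1}(t)=\big(1-\E q_k(Z_t)\big)^2\,.
\end{equation}
Writing $p=\E q_k(Z_t)$, we have $q_{k+1}(t)=2p-p^2\geq p$. It follows that
\begin{equation}\label{eq-linear}
q_{k+1}(t)\leq2\,\E q_k(Z_t)\leq q_{k+1}(t)+q_{k+1}(t)^2\,.
\end{equation}
Also $\E q_0(Z_t)=\e^{-t}$, and $\E\e^{-Z_t/k}=\e^{-t/(k+1)}$ by \eqref{eq-Z}. Iterating $p\leq q_{k+1}(t)\leq2p$ therefore gives
\begin{equation}\label{eq-crude}
\e^{-t/k}\leq q_k(t)\leq2^k\e^{-t/k}\qquad\mbox{for }k\geq1\,.
\end{equation}

\subsection{A one-step estimate}

For $k\geq1$ define
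$$y_k(t)=\frac{t-t_k}{k}\,,\qquad\mbox{so that}\qquad \e^{-y_k(t)}=\frac{2^k}{k}\,\e^{-t/k}\,.$$
Given a constant $A$, our comparison functions are
$$g^\pm(y)=y_+\pm\big(\sqrt{y_+}+A\big)\,,\qquad f_k^\pm(t)=\e^{-y_k(t)}g^\pm(y_k(t))\,.$$
Put $\epsilon_k=k^{-8/7}$, a summable sequence. The next lemma drives both the upper and the lower bound.

\begin{lemma}\label{lem-step}
There are absolute constants $A\geq4$ and $k_0\geq3$ with the following property. If $k\geq k_0$ and $y=y_{k+1}(t)$ satisfies $g^-(y)\geq0$, then
\begin{align}
2\,\E f_k^+(Z_t)&\leq(1+\epsilon_k)f_{k+1}^+(t)\,,\label{eq-super}\\
2\,\E f_k^-(Z_t)&\geq(1-\epsilon_k)f_{k+1}^-(t)+y^{-2}\e^{-y}\,.\label{eq-sub}
\end{align}
\end{lemma}

\begin{proof}
The hypothesis implies $y\geq A\geq4$. We choose $A$ in Step 2, using constants that do not depend on it, and $k_0$ in Step 3.

\smallskip
\noindent{\bf Step 1: Change of measure.} Let $a=k/(k+1)$. For measurable $F$ of at most linear growth,
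$$\E\big[\e^{-Z_t/k}F(Z_t)\big]=\e^{-t/(k+1)}\,\E F(aZ_{at})\,.$$
Indeed, for $F(x)=\e^{-\lambda x}$ both sides equal $\exp(-t+at/(1+a\lambda))$ by \eqref{eq-Z}, and a finite measure on $[0,\infty)$ is determined by its Laplace transform. Set $W=y_k(aZ_{at})/a$. Taking $F=g^\pm\circ y_k$, we obtain
\begin{equation}\label{eq-tilt}
2\e^{y}\,\E f_k^\pm(Z_t)=a^{-1}\E g^\pm(aW)=\E W_+\pm\Big(a^{-1/2}\,\E\sqrt{W_+}+A+\tfrac Ak\Big)\,.
\end{equation}
Since $at/k=t/(k+1)=y+(k+1)\log2-\log(k+1)$, we can write $W=\mu+\xi$, where
$$\xi=\frac{Z_{at}-at}{k}\,,\qquad \mu=y+\delta\,,\qquad \delta=\frac{\log k}{k}-\log\Big(1+\frac1k\Big)\in\Big[0,\frac{\log k}k\Big]\,.$$

\smallskip
\noindent{\bf Step 2: The gain from concavity.} By \eqref{eq-Z}, the variable $\xi$ is centered, with
$$\sigma^2:=\E\xi^2=\tfrac2k\big(y+(k+1)\log2-\log(k+1)\big)\,,\qquad \E\xi^4=3\sigma^4+12\sigma^2/k^2\,.$$
As $1<2\log2<2$ and $y\geq4$, for all $k$ beyond an absolute constant we have
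$$1\leq\sigma^2\leq y\leq\mu\leq2y\,,\qquad \E\xi^4\leq15\sigma^2y\,.$$
For every real $x$,
$$0\leq(1+x)_+-(1+x)\leq x^4\,,\qquad \sqrt{(1+x)_+}\leq1+\tfrac x2-\tfrac{x^2}9+Cx^4\,.$$
(The last inequality holds near $0$ by Taylor's formula, since $\frac19<\frac18$, and elsewhere by taking $C$ large.) Substitute $x=\xi/\mu$ and take expectations. With $D=\E W_+-\mu\geq0$, this gives
$$D+\E\sqrt{W_+}-\sqrt\mu\leq-\frac{\sigma^2}{9\mu^{3/2}}+\frac{C\,\E\xi^4}{\mu^3}\leq\sigma^2\big(-cy^{-3/2}+Cy^{-2}\big)\,.$$
Fix $A$ so that the last bracket is at most $-2y^{-2}$ for all $y\geq A$. Since $\sigma^2\geq1$, we get
\begin{equation}\label{eq-gain}
D+\E\sqrt{W_+}\leq\sqrt\mu-2y^{-2}\,.
\end{equation}

\smallskip
\noindent{\bf Step 3: The errors.} We have $a^{-1/2}\leq1+1/k$ and $\sqrt\mu\leq\sqrt y+\delta$, and \eqref{eq-gain} shows that $\E\sqrt{W_+}\leq\sqrt{2y}$. Thus, for either choice of sign, \eqref{eq-tilt} and \eqref{eq-gain} yield
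\begin{align*}
\pm\big(2\e^y\,\E f_k^\pm(Z_t)-g^\pm(y)\big)&=\pm(D+\delta)+a^{-1/2}\,\E\sqrt{W_+}-\sqrt y+\tfrac Ak\\
&\leq R-2y^{-2}\,,\qquad\mbox{where }R=\frac{2\log k+\sqrt{2y}+A}{k}\,.
\end{align*}
If $y\leq k^{1/3}$, then $R\leq Ck^{-5/6}\leq k^{-2/3}\leq y^{-2}$ for large $k$. If $y>k^{1/3}$, then for large $k$ we have $g^\pm(y)\geq y/2$, and so $R\leq Ck^{-7/6}y\leq\epsilon_kg^\pm(y)$. Since $g^\pm(y)\geq0$, there is a $k_0$ such that in both cases
$$R-2y^{-2}\leq\epsilon_kg^\pm(y)-y^{-2}\qquad\mbox{for }k\geq k_0\,.$$
Multiplying by $\e^{-y}$ gives \eqref{eq-super} and \eqref{eq-sub}.
\end{proof}

\noindent{\bf Remark.} The second order term can be read off from \eqref{eq-tilt}. Had we centered at $k^2\log2-\gamma k\log k$, the prefactor there would be $a^{-\gamma}$, while the argument of $g^\pm$ would still be contracted by $a$. The two effects cancel on linear functions exactly when $\gamma=1$.

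\medskip
From now on, $A$ and $k_0$ are those of Lemma~\ref{lem-step}.

\begin{proof}[\emph{\textbf{Proof of Theorem~\ref{thm-upper}}}]
Let $M_{k_0}=k_0+\e^{2A}$ and $M_{k+1}=(1+\epsilon_k)M_k$. This sequence is bounded. We show by induction that
$$q_k(t)\leq M_kf_k^+(t)\qquad\mbox{for all }t\geq0\mbox{ and }k\geq k_0\,.$$
For $k=k_0$ this follows from \eqref{eq-crude}, because $g^+\geq1$. Assume it for $k$, and let $y=y_{k+1}(t)$. If $y<2A$, then $M_{k+1}f^+_{k+1}(t)\geq1\geq q_{k+1}(t)$. If $y\geq2A$, then $g^-(y)\geq y/2-A\geq0$, and \eqref{eq-linear} and \eqref{eq-super} give
$$q_{k+1}(t)\leq2M_k\,\E f_k^+(Z_t)\leq M_{k+1}f_{k+1}^+(t)\,.$$
The theorem is the case $k=n$, $t=t_n+zn$.
\end{proof}

\section{Lower bound}\label{sec-lower}

We now prove the other half of Theorem~\ref{thm-inverse}.

\begin{theorem}\label{thm-lower}
We have
$$\lim_{z\to\infty}\limsup_{n\to\infty}\P(\tcov\leq\tau(t_n-zn))=0\,.$$
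\end{theorem}

A second induction shows that some leaf is missed with probability bounded away from $0$. The square in \eqref{eq-rec} then raises this probability to nearly $1$.

\subsection{Missing a leaf with positive probability}

\begin{prop}\label{prop-positive}
For all $k\geq k_0$ we have $q_{k+1}(t_k)\geq c$.
\end{prop}

\begin{proof}
Let $m_{k_0}=1/(2^{k_0}k_0(k_0+1))$ and $m_{k+1}=(1-\epsilon_k)m_k$. Then $c\leq m_k\leq1/5$ for all $k\geq k_0$. We show by induction that
\begin{equation}\label{eq-lower-ind}
q_{k+1}(t)\geq m_kf_k^-(t)\qquad\mbox{for all }t\geq0\mbox{ and }k\geq k_0\,.
\end{equation}
The shift of the index serves only to start the induction. Since $t_k\geq0$, we have $g^-(y_k(t))\leq t$. Hence, by \eqref{eq-crude},
$$f_k^-(t)\leq2^kt\e^{-t/k}\leq2^kk(k+1)\e^{-t/(k+1)}\leq2^kk(k+1)\,q_{k+1}(t)\,,$$
which proves \eqref{eq-lower-ind} for $k=k_0$.

Assume \eqref{eq-lower-ind} for $k$, and put $y=y_{k+1}(t)$ and $b=m_{k+1}f^-_{k+1}(t)$. We must show that $q_{k+2}(t)\geq b$, so we may suppose that $b>0$. Then $0<g^-(y)\leq y$. As $y^4\e^{-y}\leq5$ for $y \geq 0$,
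$$b^2\leq m_k^2y^2\e^{-2y}\leq m_ky^{-2}\e^{-y}\,.$$
Now \eqref{eq-linear} and \eqref{eq-sub} give
$$q_{k+2}(t)+q_{k+2}(t)^2\geq2\,\E q_{k+1}(Z_t)\geq2m_k\,\E f_k^-(Z_t)\geq b+m_ky^{-2}\e^{-y}\geq b+b^2\,.$$
Therefore $q_{k+2}(t)\geq b$, and \eqref{eq-lower-ind} is proved. Finally, $g^-(3A)>0$, so
\begin{equation*}
q_{k+1}(t_k)\geq q_{k+1}(t_k+3Ak)\geq m_k\e^{-3A}g^-(3A)\geq c\,.\qedhere
\end{equation*}
\end{proof}

\subsection{From positive to high probability}

\begin{proof}[\emph{\textbf{Proof of Theorem~\ref{thm-lower}}}]
The function $\beta(z)=\limsup_{n\to\infty}(1-q_n(t_n-zn))$ is non-increasing. We must show that its limit $\beta_\infty$ as $z\to\infty$ is $0$. Since $t_{n+1}-2(n+1)\leq t_n$, Proposition~\ref{prop-positive} gives $\beta_\infty\leq\beta(2)<1$.

Fix $z\geq2$ and let $t=t_{n+1}-3z(n+1)$. For large $n$ we have $0\leq t\leq t_n-2zn\leq n^2$. By Chebyshev's inequality,
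$$\P(Z_t>t_n-zn)\leq\frac{2t}{(zn)^2}\leq\frac2{z^2}\,.$$
Using \eqref{eq-rec} and the monotonicity of $q_n$, we deduce that
$$1-q_{n+1}(t)\leq\big(1-q_n(t_n-zn)+2z^{-2}\big)^2\,.$$
Thus $\beta(3z)\leq(\beta(z)+2z^{-2})^2$. Letting $z\to\infty$ gives $\beta_\infty\leq\beta_\infty^2$, and so $\beta_\infty=0$.
\end{proof}

Theorems~\ref{thm-upper} and \ref{thm-lower} together prove Theorem~\ref{thm-inverse}.

\subsection{Returning to real time}

It remains to compare $\tau(t)$ with $2|E|t$.

\begin{lemma}\label{lem-time}
For all $n\geq1$ and $t>0$,
$$\E\Big(\frac{\tau(t)}{2|E|}-t\Big)^2\leq8t\,.$$
\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{lem-field}, let $\Delta_v=\ell_v-\ell_{\bar v}$. Given the processes $Z^w$ for $w$ outside the subtree rooted at $v$, the variable $\Delta_v$ has mean $0$ and variance $2\ell_{\bar v}$. Hence $\E\ell_v=t$ for all $v$, and the $\Delta_v$ are orthogonal with $\E\Delta_v^2=2t$. Since $\tau(t)=\sum_vd_v\ell_v$,
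$$\tau(t)-2|E|t=\sum_{v\neq\rho}\kappa_v\Delta_v\,,$$
where $\kappa_v$ is the sum of the degrees of $v$ and its descendants. If $v$ is at level $k$, then $\kappa_v\leq2^{n-k+2}$. So the second moment of the sum is at most $2t\sum_{k\geq1}2^k4^{n-k+2}=32\cdot4^nt$. The lemma follows because $|E|\geq2^n$.
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem~\ref{thm-main}}}]
Fix $z\geq1$. For large $n$, both values $t=t_n\pm zn$ lie in $(0,n^2]$. For each of them, Lemma~\ref{lem-time} shows that $|\tau(t)/(2|E|)-t|\leq zn$ with probability at least $1-8z^{-2}$. Combining this with Theorem~\ref{thm-inverse}, we can choose $z$ so that, for all large $n$,
$$\P\Big(\Big|\frac{\tcov}{|E|}-2t_n\Big|\leq4zn\Big)\geq1-\epsilon\,.$$
Since $2t_n\geq n^2$ for large $n$, on this event $\big|\sqrt{\tcov/|E|}-\sqrt{2t_n}\big|\leq4z$. Finally,
$$\sqrt{2t_n}=\sqrt{2\log2}\cdot n-\tfrac{\log n}{\sqrt{2\log2}}+o(1)\,,$$
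which gives \eqref{eq-main} with $K=4z+1$. The second assertion follows because $(\log\log n)^8\to\infty$.
\end{proof}

\end{document}
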